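\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Poisson Spectral Sequence of\\ K\"ahler Manifolds and Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how late the Poisson spectral sequence of a compact
K\"ahler manifold can degenerate. In complex dimension $n\geq2$ one
always has $E_n=E_\infty$, and there are smooth projective toric
varieties with $E_{n-1}\neq E_\infty$. In particular, degeneration at
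the second page fails in every dimension above two. For uniruled
projective manifolds we list exactly the differentials that can be
non-zero. We also show that the spectral sequence degenerates
arbitrarily late on two-step nilmanifolds with abelian complex
structure.
\end{abstract}

\noindent Keywords: Holomorphic Poisson Structure, Gerstenhaber
Algebra, Spectral Sequence, Toric Variety, Nilmanifold.

\medskip

\noindent AMS Subject Classification: Primary 53D17. Secondary 14M25,
17B30, 18G40, 32G07.

\section{Introduction}

The Dolbeault complex of polyvector fields on a compact complex
manifold $X$ is a differential Gerstenhaber algebra. A holomorphic
Poisson structure $\Lambda$ adds a second differential to it, and the
resulting double complex computes the Poisson cohomology of
$(X,\Lambda)$ \cite{LSX}. Its spectral sequence starts from the groups
$H^q(X,\wedge^pT_X)$. The second page depends only on the Schouten
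bracket of these groups with $\Lambda$. Degeneration at $E_2$
therefore means that Poisson cohomology can be read off from a finite
dimensional Gerstenhaber algebra.

Chen, Grandini and Poon \cite{CGP} studied conditions for degeneration
at $E_2$ on surfaces, K\"ahler manifolds and nilmanifolds. For
nilmanifolds with abelian complex structure, Chen, Fino and Poon
\cite{CFP} found Poisson structures for which it holds and others for
which it fails. On a K\"ahler manifold there is a reason to hope for
early degeneration: if $\Lambda$ is non-degenerate, the spectral
sequence is that of Fr\"olicher and stops at $E_1$. For toric
varieties, Hong \cite{Hong} computed Poisson cohomology under the
assumption that the sheaves $\wedge^pT_X$ have no higher cohomology,
which forces $E_2=E_\infty$. To our knowledge the general question has
remained open:
\begin{quote}
Does the Poisson spectral sequence of a compact K\"ahler manifold
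always degenerate at $E_2$? If not, which is the first page that works
for all such manifolds of dimension $n$?
\end{quote}
We show that this page is $E_n$ for every $n\geq 2$.

Section \ref{sec:prelim} contains the upper bound, which is
elementary. In Section \ref{sec:toric} we reduce the spectral sequence
of a toric Poisson manifold to finite dimensional double complexes of
simplicial cochains. We then construct two families of toric $n$-folds
with $d_{n-1}\neq0$, in Proposition \ref{bottom} and Proposition
\ref{upper}. The first consists of $\PP^2$-bundles over $\PP^{n-2}$.
In both cases the Poisson structure is a general invariant one.

In Section \ref{sec:nil} we turn to nilmanifolds. Theorem \ref{nil}
gives, for every $r$, a two-step nilmanifold with abelian complex
structure on which $d_r\neq0$. Thus no fixed page can replace $E_2$ in
the setting of \cite{CFP}.

The results on K\"ahler manifolds are collected in Theorem \ref{main}.
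It also gives the complete list of differentials that occur on
uniruled projective manifolds.

\section{The Poisson Spectral Sequence}\label{sec:prelim}

\subsection{Preliminaries}

Let $X$ be a connected compact complex manifold of dimension $n$.
Write $A^{p,q}$ for the space of smooth $(0,q)$-forms with values in
$\wedge^pT_X$, and $[-,-]$ for the Schouten bracket.

\begin{definition}
A holomorphic Poisson structure is an element $\Lambda\in A^{2,0}$
with $\dbar\Lambda=0$ and $[\Lambda,\Lambda]=0$. Put
$\delta=[\Lambda,-]$. The Poisson spectral sequence is the spectral
sequence of the double complex $(A^{p,q},\delta,\dbar)$, filtered by
$p$.
\end{definition}

Its first page and its differentials are
\[
E_1^{p,q}=H^q(X,\wedge^pT_X),\qquad
d_r^{p,q}\colon E_r^{p,q}\to E_r^{p+r,q-r+1}.
\]
It is the hypercohomology spectral sequence of the complex of sheaves
$(\wedge^\bullet T_X,\delta)$. If $X$ is projective, then by GAGA it
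may be computed from the algebraic \v{C}ech complex of an affine
cover. A direct summand of the double complex gives a direct summand
of every page, so it suffices to find non-zero differentials on such a
summand.

\subsection{Vanishing differentials}

\begin{lemma}\label{column}
If $X$ is K\"ahler, then $d_r^{0,q}=0$ for all $r\geq1$ and all $q$.
Consequently $E_n=E_\infty$.
\end{lemma}
\begin{proof}
Every class in $H^q(X,\mathcal O_X)$ is represented by the conjugate
$\ov\alpha$ of a closed holomorphic form. Up to sign,
$\delta\ov\alpha$ is the contraction of $\Lambda$ with
$\partial\ov\alpha=0$. Hence $\ov\alpha$ is a cocycle of the total
complex. For $r\geq n$ and $p\geq1$ the target of $d_r^{p,q}$ is zero.
\end{proof}

\begin{lemma}\label{row}
If $X$ is projective and uniruled, then $E_1^{p,n}=0$ for all $p$.
\end{lemma}
\begin{proof}
By Serre duality $E_1^{p,n}$ is dual to $H^0(X,\Omega^p_X\otimes
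K_X)$. A free rational curve passes through a general point of $X$. On
such a curve $T_X$ is a sum of line bundles of non-negative degree,
and $K_X$ has negative degree. So every section of $\Omega_X^p\otimes
K_X$ vanishes along it.
\end{proof}

\subsection{Products}

\begin{lemma}\label{product}
Suppose that $d_r^{p,q}\neq0$ for $(X,\Lambda)$. Let $B$ be an abelian
variety of dimension $k$, and regard $\Lambda$ as a Poisson structure
on $X\times B$. Then $d_r^{p+a,q+b}\neq0$ on $X\times B$ whenever
$0\leq a,b\leq k$.
\end{lemma}
\begin{proof}
Averaging over $B$ shows that the $B$-invariant elements form a direct
summand of the double complex of $X\times B$. This summand is the
tensor product of the double complex of $X$ with the space of constant
polyvector valued forms on $B$. The latter has zero differentials and
is non-zero in each bidegree $(a,b)$ with $0\leq a,b\leq k$.
\end{proof}

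\section{Toric Poisson Manifolds}\label{sec:toric}

\subsection{General theory}

Our reference for toric varieties is \cite{CLS}. Let $X$ be the smooth
projective toric variety of a fan $\Sigma$ in a lattice $N$ of rank
$n\geq2$. We identify a cone with its set of primitive generators, so
that $\Sigma$ is a simplicial complex. The empty set always counts as
a face.

The space $V=N\otimes\CC$ consists of commuting vector fields on $X$.
Hence every $\Lambda\in\wedge^2V$ is a Poisson structure. For $m$ in
the dual lattice let $\chi^m$ be the corresponding character. Then
\begin{equation}\label{eq:delta}
\delta(\chi^m w)=\chi^m\,u\wedge w\qquad (w\in\wedge^\bullet V),
\end{equation}
where $u\in V$ is, up to sign, the contraction of $\Lambda$ with $m$.
So the spectral sequence is the direct sum of its parts of weight $m$.

Fix $m$. Let $\Delta\subset\Sigma$ be the subcomplex of faces whose
vertices $v$ all satisfy $m(v)<0$. For $\sigma\in\Delta$ put
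\begin{equation}\label{eq:Q}
Q^p_\sigma=\wedge^p\bigl(V/\langle v\in\sigma: m(v)=-1\rangle\bigr).
\end{equation}
For a subcomplex $\Gamma\subset\Delta$ define
\[
C^{p,q}(\Gamma)=\bigoplus_{\sigma\in\Gamma,\ |\sigma|=q}Q^p_\sigma .
\]
The vertical differential is the simplicial coboundary, formed with
the projections $Q_\sigma\to Q_{\sigma'}$ for $\sigma\subset\sigma'$.
The horizontal differential is $(-1)^qu\wedge-$. Restriction
$C(\Delta)\to C(\Gamma)$ is a map of double complexes.

For fixed $p$, the next result is an instance of Klyachko's
description of the cohomology of an equivariant bundle \cite{Kl}. We
include a proof in order to keep track of $\delta$.

\begin{proposition}\label{model}
From $E_1$ on, the part of weight $m$ of the Poisson spectral sequence
of $(X,\Lambda)$ is the spectral sequence of $C(\Delta)$.
\end{proposition}
\begin{proof}
For a vertex $v$ of $\Sigma$ define an ideal of $\wedge^\bullet V$ by
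\[
J_v=\begin{cases}
\wedge^\bullet V& m(v)\geq0,\\
v\wedge(\wedge^\bullet V)& m(v)=-1,\\
0& m(v)\leq-2.
\end{cases}
\]
Extend a face $\sigma$ to a basis $v_1,\dots,v_n$ of $N$. In the dual
coordinates on the affine chart $U_\sigma$ we have
$v_i=z_i\partial/\partial z_i$. It follows that $\chi^mw$ is regular
on $U_\sigma$ exactly when $w$ lies in
$J_\sigma=\bigcap_{v\in\sigma}J_v$.

For any face $\tau$ let $Q_\tau=\wedge^\bullet V/\sum_{v\in\tau}J_v$.
This agrees with \eqref{eq:Q} for $\tau\in\Delta$ and is zero
otherwise. The sequence
\begin{equation}\label{eq:res}
0\to J_\sigma\to Q_\emptyset\to\bigoplus_{v\in\sigma}Q_v\to\dots\to
Q_\sigma\to0
\end{equation}
is exact. Indeed, it splits according to the exterior monomials $w$ in
the $v_i$. The vertices $v\in\sigma$ with $w\notin J_v$ span a
simplex, and $w$ contributes its augmented cochain complex to the
terms $Q_\tau$. That complex is acyclic unless the simplex is empty,
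which happens exactly when $w\in J_\sigma$.

Number the maximal faces $\sigma_1,\sigma_2,\dots$ and consider the
triple complex
\[
K^{p,a,b}=\bigoplus_{i_0<\dots<i_a}\ \
\bigoplus_{\tau\subset\sigma_{i_0}\cap\dots\cap\sigma_{i_a},\ |\tau|=b}
Q^p_\tau .
\]
By \eqref{eq:res}, for each $p$ the weight $m$ part of the \v{C}ech
complex of $\wedge^pT_X$ maps quasi-isomorphically to the total
complex of $K^{p,\bullet,\bullet}$. On the other hand, a fixed
$Q_\tau$ occurs in $K$ tensored with the cochain complex of a
non-empty simplex, whose vertices are the maximal faces containing
$\tau$. Hence the diagonal map $C^{p,b}(\Delta)\to K^{p,0,b}$ also
gives a quasi-isomorphism for each $p$. Both maps commute with
$u\wedge-$. In view of \eqref{eq:delta}, they identify the spectral
sequences from $E_1$ on.
\end{proof}

For the rest of this section $N=\ZZ^n$ with basis $e_1,\dots,e_n$, and
\[
m(e_1)=\dots=m(e_n)=-1 .
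\]
We call $\Lambda\in\wedge^2V$ \emph{general} if no coordinate of $u$
vanishes. The linear map $\Lambda\mapsto u$ has image $\ker m$, which
lies in no coordinate hyperplane. So the general elements form the
complement of finitely many hyperplanes. Write $[n]=\{1,\dots,n\}$,
and $e_I=\{e_i:i\in I\}$ for $I\subset[n]$. We use reduced cohomology,
with $\widetilde H^{-1}=\CC$ for the complex without vertices.

\begin{lemma}\label{compute}
Let $\Gamma\subset\Delta$ be a subcomplex whose vertices with
$m(v)=-1$ are among the $e_i$. Let $\Gamma_I$ be obtained from
$\Gamma$ by deleting the vertices in $e_I$.
\begin{enumerate}
\item[\rm(a)] The first page of the spectral sequence of $C(\Gamma)$ is
\[
E_1^{p,q}(\Gamma)=\bigoplus_{|I|=p}\widetilde H^{q-1}(\Gamma_I,\CC).
\]
\item[\rm(b)] If $\Lambda$ is general and $\sigma\in\Gamma$ does not
contain $e_{[n]}$, then $(Q^\bullet_\sigma,u\wedge-)$ is acyclic.
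\end{enumerate}
\end{lemma}
\begin{proof}
The monomials $\bigwedge_{i\in I}e_i$ with $e_I\cap\sigma=\emptyset$
form a basis of $Q_\sigma$. Thus the vertical complex is the direct
sum of the augmented cochain complexes of the $\Gamma_I$. This gives
(a). In (b), the image of $u$ in $Q^1_\sigma$ is non-zero, and
exterior multiplication by a non-zero vector is exact.
\end{proof}

\subsection{Differentials ending on the bottom row}

Put
\[
f=e_1+\dots+e_{n-1}-(n-1)e_n,\qquad g=-e_n-f .
\]
Let $X_n$ be the toric variety whose maximal cones are obtained from
\[
\{e_1,\dots,e_{n-1}\}\cup\{e_n,f,g\}
\]
by omitting one vector from each of the two sets. The vectors
$e_1,\dots,e_{n-2},e_n,f$ form a basis of $N$. The second set defines
the fan of $\PP^2$ in $\ZZ e_n+\ZZ f$, and the first projects to the
fan of $\PP^{n-2}$ in the quotient. So $X_n$ is the projectivization
of a sum of three line bundles on $\PP^{n-2}$, and is smooth and
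projective. For $n=2$ it is $\PP^2$.

\begin{proposition}\label{bottom}
For $n\geq2$ and general $\Lambda$, the differential
\[
d_{n-1}\colon E_{n-1}^{1,n-2}\to E_{n-1}^{n,0}
\]
of $(X_n,\Lambda)$ is non-zero.
\end{proposition}
\begin{proof}
We have $m(f)=0$ and $m(g)=1$. Hence $\Delta$ is the cone with apex
$e_n$ over the boundary of the simplex $\{e_1,\dots,e_{n-1}\}$. There
are four cases for $\Delta_I$.
\begin{itemize}
\item If $n\notin I$, it is a cone.
\item If $I=\{n\}$, it is a sphere of dimension $n-3$.
\item If $\{n\}\subsetneq I\subsetneq[n]$, it is a non-empty simplex.
\item If $I=[n]$, it has no vertices.
\end{itemize}
By Lemma \ref{compute}(a), the page $E_1(\Delta)$ consists of two
copies of $\CC$, in bidegrees $(1,n-2)$ and $(n,0)$. By Lemma
\ref{compute}(b) the rows of $C(\Delta)$ are exact, so
$E_\infty(\Delta)=0$. Therefore $d_{n-1}$ maps the first copy
isomorphically onto the second. Now apply Proposition \ref{model}.
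\end{proof}

\begin{remark}\rm
For $n=3$ this has a concrete meaning. There is a $\dbar$-closed
$\mu\in A^{1,1}$ for which the equation $\dbar\beta+[\Lambda,\mu]=0$
has solutions $\beta\in A^{2,0}$, but none of them satisfies
$[\Lambda,\beta]=0$. So $\Lambda$ extends as a holomorphic bivector
field along the first order deformation $\mu$ of $X_3$, and no such
extension is Poisson.
\end{remark}

\subsection{Differentials starting on row $n-1$}

With indices taken modulo $n$, put
\[
w_i=3e_{i+1}-e_i,\qquad c=e_1+\dots+e_n .
\]
Then $m(w_i)=-2$ and $m(c)=-n$. Write $w_J=\{w_j:j\in J\}$. For a
non-empty $I\subset[n]$ let $\sigma_I=e_I\cup w_{[n]\setminus I}$. The
relations $e_j=3e_{j+1}-w_j$ show that $\sigma_I$ is a basis of $N$.

\begin{lemma}\label{fan}
There is a smooth projective toric variety whose fan contains all the
cones $\sigma_I$ with $I\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\ell_I$ be the linear form equal to $0$ on $e_I$ and to $1$ on
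$w_{[n]\setminus I}$. For $j\notin I$ we have
$\ell_I(e_j)=3\ell_I(e_{j+1})-1$. Going backwards from an element of
$I$, we find $\ell_I(e_j)<0$. For $i\in I$ it follows that
$\ell_I(w_i)=3\ell_I(e_{i+1})\leq0$.

Let $\Pi$ be the convex hull of the points $e_i$, the points $w_i/3$
and the point $-\varepsilon c$, where $\varepsilon>0$ is small and
rational. The origin is an interior point of $\Pi$. The form
$\ell_I-m$ equals $1$ at $e_i$ for $i\in I$ and at $w_j/3$ for
$j\notin I$. It is less than $1$ at the other listed points. Hence
$\sigma_I$ spans the cone over a facet of $\Pi$.

The fan over the faces of $\Pi$ defines a projective toric variety. It
has a projective toric resolution that leaves every smooth cone
unchanged \cite[Theorem 11.1.9]{CLS}.
\end{proof}

Let $Y_n$ be the blow-up of this variety at the fixed point
corresponding to $\sigma_{[n]}=e_{[n]}$. Its fan has the new vertex
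$c$, whose neighbours are the $e_i$.

\begin{proposition}\label{upper}
For $n\geq2$ and general $\Lambda$, the differential
\[
d_{n-1}\colon E_{n-1}^{1,n-1}\to E_{n-1}^{n,1}
\]
of $(Y_n,\Lambda)$ is non-zero.
\end{proposition}
\begin{proof}
Let $\xi\in C^{n,1}(\Delta)$ be the cochain with value
$e_1\wedge\dots\wedge e_n$ at $c$ and value zero at all other
vertices. Since $\wedge^n(V/\langle e_i\rangle)=0$, it is closed for
both differentials. The cochains supported on faces containing $c$
form a double subcomplex. Its rows are exact by Lemma
\ref{compute}(b). Hence $\xi$ is a coboundary in the total complex,
and its class in $E_\infty$ is zero.

We claim that its class in $E_{n-1}$ is non-zero. Let
$\Gamma\subset\Delta$ be the subcomplex with faces
\[
e_T\cup\{c\}\quad\mbox{and}\quad e_T\cup w_J ,
\]
where $T$ and $J$ are disjoint proper subsets of $[n]$. It suffices to
prove the claim after restriction to $\Gamma$.

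The vertex $c$ is isolated in $\Gamma_{[n]}$ and is not its only
vertex. So $\xi$ is non-zero in $E_1^{n,1}(\Gamma)=\widetilde
H^0(\Gamma_{[n]},\CC)$.

Now let $I$ be proper and non-empty. In $\Gamma_I$, the simplex
$e_{[n]\setminus I}\cup\{c\}$ collapses onto its facet
$e_{[n]\setminus I}$. This leaves the faces $e_T\cup w_J$ with $T\cap
I=T\cap J=\emptyset$ and $J\neq[n]$. Adding the single
$(n-1)$-dimensional face $w_{[n]}$ turns this complex into a cone,
with apex $w_i$ for any $i\in I$. Therefore $\Gamma_I$ has reduced
cohomology only in degree $n-2$. By Lemma \ref{compute}(a),
\[
E_1^{n-r,r}(\Gamma)=0\qquad(1\leq r\leq n-2).
\]
So no differential $d_r$ with $1\leq r\leq n-2$ hits the restriction
of $\xi$. This proves the claim.

Since $E_n=E_\infty$ by Lemma \ref{column}, the class of $\xi$ lies in
the image of $d_{n-1}$.
\end{proof}

\section{Nilmanifolds}\label{sec:nil}

\subsection{Structure equations}

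Fix $r\geq2$. Let $\lie g$ be the real Lie algebra with complex
structure which has a basis of $(1,0)$-forms
\[
\omega^i,\ \sigma^i,\ \rho^i,\ \theta^i\quad(1\leq i\leq r),\qquad
\tau^j\quad(1\leq j\leq r-1),
\]
whose only non-zero differentials are
\begin{equation}\label{eq:structure}
d\rho^i=\omega^i\wedge\ov\sigma^i,\qquad
d\theta^{j+1}=\tau^j\wedge\ov\omega^j .
\end{equation}
The algebra is two-step nilpotent. The differentials are of type
$(1,1)$, so the complex structure is abelian, meaning that $\lie
g^{1,0}$ is an abelian subalgebra. The real structure constants are
rational. Hence the simply connected group of $\lie g$ has a lattice,
and the quotient is a compact complex manifold $M_r$ of dimension
$5r-1$.

Let $O_i,S_i,R_i,W_i,T_j$ be the $(1,0)$-vectors dual to
$\omega^i,\sigma^i,\rho^i,\theta^i,\tau^j$. The invariant elements of
$A^{\bullet,\bullet}$ form the exterior algebra on $\lie
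g^{1,0}\oplus\lie g^{*(0,1)}$. Its differential Gerstenhaber structure
is described in \cite{CP}. For an abelian complex structure it is
determined by
\[
(\dbar Z)(\ov U)=[\ov U,Z]^{1,0},\qquad
[Z,\ov\varphi]=\iota_Zd\ov\varphi ,
\]
where $Z,U\in\lie g^{1,0}$ and $\ov\varphi\in\lie g^{*(0,1)}$. The
other differentials and brackets of generators vanish.

The vectors $S_i$ and $W_i$ are holomorphic and commute, so
\begin{equation}\label{eq:lambda}
\Lambda=\sum_{i=1}^rS_i\wedge W_i
\end{equation}
is a holomorphic Poisson structure. We omit wedge signs from now on.
By \eqref{eq:structure}, the only non-zero values of $\dbar$ and
$\delta$ on the generators are
\begin{equation}\label{eq:gens}
\dbar O_i=\pm\ov\sigma^iR_i,\qquad
\dbar T_j=\pm\ov\omega^jW_{j+1},\qquad
\delta\ov\rho^i=\pm\ov\omega^iW_i .
\end{equation}
The signs will not matter.

\subsection{A long differential}

The chain of monomials used below is of the kind that Bigalke and
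Rollenske \cite{BR} used for the Fr\"olicher spectral sequence.

\begin{theorem}\label{nil}
For every $r\geq2$, the Poisson structure \eqref{eq:lambda} on $M_r$
satisfies $d_r^{r-1,r}\neq0$.
\end{theorem}
\begin{proof}
In an invariant frame, $\dbar$ and $\delta$ are given by invariant
vector fields and constant coefficients. So they commute with
averaging the coefficient functions against the invariant volume form.
The invariant double complex is therefore a direct summand of
$A^{\bullet,\bullet}$.

Grade it by the free abelian group on the generators other than $O_i$,
$T_j$ and $\ov\rho^i$. Give each of the latter the degree of its image
in \eqref{eq:gens}. Both differentials preserve this grading. Consider
the summand of degree
\[
\sum_{i=1}^r\deg\ov\omega^i+\deg W_1+2\sum_{i=2}^r\deg W_i .
\]
A monomial of this degree involves only $\ov\omega$'s, $\ov\rho$'s,
$T$'s and $W$'s. For each $i$ it contains exactly one of
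$\ov\omega^i$, $\ov\rho^i$, $T_i$, where $T_r$ is not available. Since
$W_i^2=0$, for each $i\geq2$ it contains $T_{i-1}$ or $\ov\rho^i$.
Thus, after the first index at which $T$ is not chosen, only
$\ov\rho$'s can be chosen. It follows that the summand has the basis
\begin{align*}
x_j&=T_1\cdots T_j\ \ov\rho^{j+1}\cdots\ov\rho^r\prod_{i\neq j+1}W_i,\\
y_j&=T_1\cdots T_j\ \ov\omega^{j+1}\,\ov\rho^{j+2}\cdots\ov\rho^r\
W_1\cdots W_r ,
\end{align*}
with $0\leq j\leq r-1$. The bidegree of $x_j$ is $(r-1+j,r-j)$ and
that of $y_j$ is $(r+j,r-j)$. By \eqref{eq:gens},
\[
\delta x_j=\pm y_j,\qquad \dbar x_0=0,\qquad
\dbar x_j=\pm y_{j-1}\ \ (j\geq1),\qquad \delta y_j=\dbar y_j=0 .
\]
The first page of this summand is spanned by $x_0$ and $y_{r-1}$, of
bidegrees $(r-1,r)$ and $(2r-1,1)$. Its rows are exact, so its limit
is zero. Hence $d_r[x_0]$ is a non-zero multiple of $[y_{r-1}]$.
\end{proof}

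\section{Conclusion}

\begin{theorem}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item[\rm(a)] The Poisson spectral sequence of every compact K\"ahler
Poisson manifold of dimension $n$ satisfies $E_n=E_\infty$. There is a
smooth projective toric Poisson variety of dimension $n$ with
$E_{n-1}\neq E_\infty$.
\item[\rm(b)] Let $r\geq1$. There is a uniruled projective Poisson
manifold of dimension $n$ with $d_r^{p,q}\neq0$ if and only if
\begin{equation}\label{eq:range}
1\leq p\leq n-r\qquad\mbox{and}\qquad r-1\leq q\leq n-1 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Lemma \ref{column} and Proposition \ref{bottom}.

In (b), the inequalities $p\leq n-r$ and $q\geq r-1$ are needed for
the target to be non-zero. The other two are necessary by Lemma
\ref{column} and Lemma \ref{row}. Conversely, assume \eqref{eq:range}
and let $B$ be an abelian variety of dimension $k=n-r-1\geq0$. If
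$q\leq n-2$, apply Proposition \ref{bottom} and Lemma \ref{product} to
$X_{r+1}\times B$, with $(a,b)=(p-1,q-r+1)$. If $q=n-1$, apply
Proposition \ref{upper} and Lemma \ref{product} to $Y_{r+1}\times B$,
with $(a,b)=(p-1,k)$. Both products are projective and uniruled.
\end{proof}

\begin{remark}\rm
For even $n$ the bivector in (a) may be chosen non-degenerate in
$\wedge^2V$. It is then symplectic on the open torus and degenerates
only along the toric boundary, a divisor with simple normal crossings.
So the degeneration at $E_1$ that holds for symplectic structures
fails as badly as possible for log symplectic ones.
\end{remark}

\begin{remark}\rm
Two boundary cases are not decided here. We do not know whether a
differential can start on the row $q=n$ for a K\"ahler manifold that
is not projective and uniruled. Nor do we know whether $d_n$ can be
non-zero on a compact non-K\"ahler manifold of dimension $n$. Neither
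case affects the optimal page in Theorem \ref{main}(a).
\end{remark}

\end{document}
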